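\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\fs}{\mathcal F}
\newcommand{\F}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak s}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\nor}{\trianglelefteq}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
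\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}

\title[Fusion Systems \& Groups of Lie Type of Arbitrary Rank]{Saturated Fusion Systems on Sylow $p$-subgroups of Simple Groups of Lie Type of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\ge5$, we classify the saturated fusion systems on a Sylow $p$-subgroup of a finite simple group of Lie type in characteristic $p$ of rank at least $3$, and show that none of them is exotic.
\end{abstract}

\maketitle

\section{Introduction}

Van Beek \cite{vB} completed the classification of saturated fusion systems on Sylow $p$-subgroups of the rank $2$ simple groups of Lie type in characteristic $p$. We remove the restriction on the rank whenever $p\ge5$. The list of $p$-groups which support an exotic system does not grow.

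\begin{main}
Let $p\ge5$ and let $S$ be a Sylow $p$-subgroup of a finite simple group of Lie type in characteristic $p$, of any rank. Then every saturated fusion system on $S$ is known. If one of them is exotic, then
\begin{enumerate}
\item $S\cong 7^{1+2}_+$;
\item $S$ is isomorphic to a Sylow $7$-subgroup of $\mathrm G_2(7)$; or
\item $S$ is isomorphic to a Sylow $p$-subgroup of $\Sp_4(p^a)$ for some $a$.
\end{enumerate}
\end{main}

The exotic systems in (i) are due to Ruiz and Viruel \cite{RV}, and those in (ii) to Parker and Semeraro \cite{PS18}. Case (iii) was studied by Henke and Shpectorov and is now covered by the work of Grazian, Parker, Semeraro and van Beek \cite{GPSvB}. Parker and Semeraro \cite[Conjecture 2]{PS21} predicted that, apart from $\Sp_4(q)$ and a small number of exceptions, a saturated system $\fs$ with $O_p(\fs)=1$ on a Sylow $p$-subgroup of a simple group $G$ of Lie type in characteristic $p$ is realized by a group between $G$ and $\Aut(G)$.

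Beyond rank $2$, the earlier results known to us concern individual groups at the primes $2$ and $3$. For instance, van Beek \cite{vBsp} treats $\Sp_6(3)$ and Gautam \cite{Gau} treats $\Omega_7(3)$ and $\mathrm P\Omega_8^+(3)$. Both use computer calculations and Onofrei's parabolic families \cite{Ono}. We prove the conjecture for all $p\ge5$ in rank at least $3$, with no exceptions, and also determine the systems with $O_p(\fs)\neq1$. By rank we mean the rank of the $BN$-pair.

\begin{thmA}
Let $G$ be a finite simple group of Lie type, twisted or not, in characteristic $p\ge5$ and of rank at least $3$. Let $\fs$ be a saturated fusion system on $S\in\Syl_p(G)$. Then there are a parabolic subgroup $P$ with $S\le P\le G$, and a $p'$-subgroup $D\le\Aut(G)$ normalizing $S$ and $P$, such that
\[\fs\cong\fs_S(O^{p'}(P)D).\]
In particular, $\fs$ is not exotic, and if $O_p(\fs)=1$ then $\fs$ is realized by an almost simple group with socle $G$.
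\end{thmA}

This is Theorem \ref{final}. The Main Theorem follows from it and from \cite{vB}, together with \cite{GPSvB} for $\Sp_4(p^a)$. Indeed, in rank $1$ the group $S$ is either abelian, and so normal in $\fs$, or isomorphic to a Sylow $p$-subgroup of some $\PSL_3(q)$. We make no claim for $p\le3$, where Theorem A is false: $\mathrm M_{24}$ shares a Sylow $2$-subgroup with $\PSL_5(2)$, and $\mathrm{Fi}_{22}$ shares a Sylow $3$-subgroup with $\Omega_7(3)$.

As in \cite{vB}, we first find the essential subgroups and then prove uniqueness. For the first step we use pushing up, a method which Henke \cite{Hen} has also applied to fusion systems. The obstruction to pushing up generalizes the pearls of Grazian \cite{Gra}, and has a layered structure resembling that above a soft subgroup in the sense of H\'ethelyi \cite{Het}. We eliminate it by examining its action on the Heisenberg subgroup of $S$. For uniqueness, we compare two embeddings of $\SL_2(p)$ which agree on a Borel subgroup.

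The proof of Theorem A involves no computer calculation. It calls on the classification of the finite simple groups only through Theorem \ref{cfsg}. That result is used once, and only for relative root systems of type $C_n$ and $F_4$.

\section{Preliminaries: Groups, Modules and Fusion Systems}

Throughout, $p\ge5$, groups are finite, and modules are over $\F_p$ unless we say otherwise. We write $[A,B;k]$ for the $k$-fold commutator. An element $x$ is \emph{quadratic} on a module if $(x-1)^2=0$ on it, and \emph{cubic} if $(x-1)^3=0$.

We follow \cite{AKO} for fusion systems. A saturated system $\fs$ on $S$ is generated by the automizers of $S$ and of the essential subgroups \cite[Theorem I.3.5]{AKO}. If $W$ is fully normalized and $\fs$-centric, then $N_\fs(W)$ is realized by a \emph{model}, in which $W$ is normal and contains its centralizer \cite[Theorem I.4.9]{AKO}.

Suppose that $H$ is strongly $p$-embedded in $X$. Then $H$ contains every $p$-subgroup which meets it non-trivially. If the Sylow $p$-subgroups are not cyclic, then $O_{p'}(X)\le H$. Every normal subgroup of $X$ of order divisible by $p$ has a strongly $p$-embedded subgroup.

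A \emph{rank one group} is a group $\mathrm{(P)SL}_2(p^m)$ or $\mathrm{(P)SU}_3(p^m)$. Two distinct Sylow $p$-subgroups of such a group intersect trivially and generate it.

\begin{lemma}\label{HH}
Let $X$ act faithfully on a module, and let $x\in X$ be cubic of order $p$. Then $x$ centralizes $O_{p'}(X)$.
\end{lemma}
\begin{proof}
Since $3<p-1$, this follows from the Hall--Higman theorem \cite[Theorem 11.1.1]{Gor} applied to $O_{p'}(X)\langle x\rangle$.
\end{proof}

\begin{theorem}\label{quad}
Let $X$ act faithfully on a module, with $O_p(X)=1$. Let $1\ne z\in X$ be quadratic, and set $Y=\langle z^X\rangle$.
\begin{enumerate}
\item $Y$ is a central product of quasisimple groups of Lie type in characteristic $p$. If $X$ has a strongly $p$-embedded subgroup, then $Y$ is a rank one group.
\item If $Y$ is a rank one group, then $Y\cong\SL_2(p^m)$ or $\SU_3(p^m)$, the element $z$ is central in a Sylow $p$-subgroup of $Y$, and every non-trivial composition factor for $Y$ is a natural module.
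\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Thompson's theorem on quadratic pairs \cite{Tho,Tim}, applied to each composition factor. Note that $Y$ is faithful on their direct sum. For (ii), see \cite{PrS}.
\end{proof}

\begin{theorem}[Local $C(G,T)$ Theorem]\label{CGT}
Suppose that $C_X(O_p(X))\le O_p(X)$ and $T\in\Syl_p(X)$. Let $C(X,T)$ be generated by the normalizers of the non-trivial characteristic subgroups of $T$, and assume that $C(X,T)\ne X$. Then $X$ has a normal subgroup $X_1\cdots X_r$, with $r\ge1$ and $[X_i,X_j]=1$ for $i\ne j$, such that $X_i=O^p(X_i)$ and $X_i/O_p(X_i)\cong\SL_2(p^{m_i})$. Each $X_i$ has exactly one non-central chief factor in $O_p(X_i)$, and this is a natural module.
\end{theorem}
\begin{proof}
See \cite{BHS}, recalling that $p\ge5$.
\end{proof}

\begin{theorem}\label{cfsg}
Suppose that $X$ has a strongly $p$-embedded subgroup, and that $T\in\Syl_p(X)$ is non-abelian and generated by elements of order $p$. Then $N_X(T)$ is irreducible on $T/\Phi(T)$.
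\end{theorem}
\begin{proof}
By \cite[Theorem 7.6.1]{GLS}, $O^{p'}(X/O_{p'}(X))$ is $\PSU_3(p^m)$, or $\mathrm{McL}$ with $p=5$, or $\mathrm J_4$ with $p=11$. The assertion holds in each of these groups.
\end{proof}

\begin{lemma}\label{inner}
Let $X=KT$, where $T\in\Syl_p(X)$, $O_p(X)=1$ and $K\nor X$ is a central product of rank one groups. Set $U=T\cap K$. If $y\in T$ and $(y-1)^4=0$ on $U/U'$, then $y\in K$.
\end{lemma}
\begin{proof}
We have $1+y+\dots+y^{p-1}=(y-1)^{p-1}=0$ on $U/U'$. Hence $y$ normalizes each component. It acts semilinearly on the corresponding summand of $U/U'$, and the associated field automorphism is trivial by Dedekind's independence lemma. Thus $y$ induces an inner automorphism of $K$. Since $C_T(K)\le O_p(X)=1$, we obtain $y\in K$.
\end{proof}

We give the simple $\SL_2(p)$-module of dimension $a+1$ its usual integral weights $-a,-a+2,\dots,a$.

\begin{lemma}\label{sl2}
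Let $B$ be the upper triangular subgroup of $\SL_2(p)$, and let $x\in B$ have order $p$. Let $\cV_1,\cV_2$ be modules on which $x$ is cubic.
\begin{enumerate}
\item Each $\cV_i$ is a direct sum of simple modules of dimension at most $3$.
\item $\Hom(\cV_1,\cV_2)$ is semisimple. Each of its $B$-fixed elements is the sum of an $\SL_2(p)$-fixed element and a $B$-fixed map $\phi$ which raises weights by $4$. Moreover, $\phi=0$ unless $p=5$.
\end{enumerate}
\end{lemma}
\begin{proof}
An indecomposable summand of $\cV_i$ has no projective summand on restriction to $B$. By the Green correspondence it is indecomposable for $B$, and so $x$ acts on it as a single Jordan block \cite[Sections 5, 6 and 10]{Alp}. Its dimension is therefore at most $3$. Since the central involution acts as a scalar and $\SL_2(p)$ is perfect, the summand is simple. This proves (i). As $4\le p-1$, part (ii) follows from the Clebsch--Gordan formula.
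\end{proof}

\section{The Structure of a Sylow $p$-subgroup}

From now on $G$ and $S$ are as in Theorem A. Let $\Sigma$ be the relative root system of $G$, with simple roots $\alpha_1,\dots,\alpha_n$ numbered as in Bourbaki and highest root $\theta$. The groups ${}^2\mathrm A_{2n-1}$, ${}^2\mathrm A_{2n}$, ${}^2\mathrm D_{n+1}$ and ${}^2\mathrm E_6$ have types $C_n$, $BC_n$, $B_n$ and $F_4$ respectively. In classical types we use the standard vectors $e_i$. In exceptional types we write a root as its string of coefficients.

Let $U_\alpha$ be the root subgroup of $\alpha$, taken to be trivial if $\alpha\notin\Sigma$. Thus $U_\alpha'=U_{2\alpha}$. Set $U_i=U_{\alpha_i}$, $Z=U_\theta=Z(S)$ and $q=|Z|$. Let $U_{>\alpha}$ be the product of the $U_\beta$ with $\beta>\alpha$.

For a set $J$ of nodes, let $P_J\ge S$ be the parabolic subgroup whose Levi factor has node set $J$, and put $Q_J=O_p(P_J)$. We abbreviate $P_{\{i\}}$ and $Q_{\{i\}}$ to $P_i$ and $Q_i$. The \emph{level} of a root, relative to $J$, is the sum of its coefficients outside $J$.

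The next proposition collects standard consequences of the commutator formulas in characteristic $p\ge5$; see \cite{ABS} and \cite[Chapters 2 and 3]{GLS}.

\begin{proposition}\label{basic}
The following hold.
\begin{enumerate}
\item If $\alpha,\beta,\alpha+\beta$ are positive roots and $x\in U_\alpha\setminus U_{2\alpha}$, then $[U_\beta,x]$ has non-trivial $(\alpha+\beta)$-component. The normal closure of $U_\alpha$ in $S$ is $U_\alpha U_{>\alpha}$.
\item If $P_J\ne G$, then $\gamma_k(Q_J)$ is the product of the root subgroups of level at least $k$. The last non-trivial term is $C_S(Q_J)$, and $\Phi(Q_J)=Q_J'$.
\item Let $Q$ be the product of the $U_\alpha$ with $\langle\alpha,\theta^\vee\rangle>0$. Then $Q\nor S$, $Q'=C_S(Q)=Z$ and $C_S(Q/Z)=Q$. Commutation makes $Q/Z$ a non-degenerate symplectic $\F_qS$-module of dimension at least $4$. If $G$ is unitary, $Q/Z$ is also a non-degenerate Hermitian $\F_{q^2}S$-module.
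\item Let $\Sigma$ have type $B_n$, $C_n$ or $F_4$, and let $J$ be a connected set of short nodes adjacent to a long simple root $\beta$. Set $\alpha=\sum_{j\in J}\alpha_j$. Then $[U_\beta,z,z]=U_{\beta+2\alpha}$ for $1\ne z\in U_\alpha$.
\item In the situation of \textup{(iv)}, suppose that $k=|J|+1\ge3$. Then $S/Q_J$ is the upper unitriangular group on $\cN=\mathbb K^k$, where $\mathbb K=\F_q$ if $G$ is untwisted and $\mathbb K=\F_{q^2}$ otherwise. The module $Q_J/Q_J'$ is the direct sum of a module $\mathcal H$, trivial modules, and at most one copy of the dual of $\cN$. Here $\mathcal H$ consists of the symmetric, respectively Hermitian, $k\times k$ matrices, with action $\omega\mapsto g\omega g^*$.
\end{enumerate}
\end{proposition}

For any $k\ge2$, no non-trivial unitriangular $g$ is quadratic on the symmetric or Hermitian matrices. Indeed, if $gv=v+w$ and $gw=w\ne0$, then $(g-1)^2$ maps $vv^*$ to $2ww^*$.

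\begin{theorem}[Gibbs, Levchuk]\label{aut}
Let $\Delta\le N_{\Aut(G)}(S)$ be generated by the standard diagonal, field and graph automorphisms. Then $\Aut(S)=C_{\Aut(S)}(S/S')\rtimes\Delta$.
\end{theorem}
\begin{proof}
See \cite{Gib,Lev}. The remaining generators of $\Aut(S)$ are inner, central and extremal automorphisms, and these centralize $S/S'$ since $n\ge3$.
\end{proof}

Call a saturated system $\fs$ on $S$ \emph{adjusted} if $\Aut_\fs(S)=\Inn(S)D$ for a $p'$-group $D\le\Delta$. By Theorem \ref{aut} and the Schur--Zassenhaus theorem, every saturated system on $S$ is isomorphic to an adjusted one.

\begin{lemma}\label{root}
Let $\alpha$ be a positive root, $x\in U_\alpha$ and $A=[S,x]$. Then $A\le U_{>\alpha}$ and $[A,x,x]\le A'$. Moreover, modulo $A'$, the group $[A,x]$ lies in the normal closure of the groups $U_{\beta+2\alpha}U_{2\beta+2\alpha}$ with $\beta$ simple.
\end{lemma}
\begin{proof}
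The $S$-module $A/A'$ is generated by the elements $[u,x]$ with $u\in U_\beta$ and $\beta$ simple. The action of $x$ on $A/A'$ commutes with that of $S$. Since $\Sigma$ has no subsystem of type $G_2$, we have $[u,x,x]\in U_{\beta+2\alpha}U_{2\beta+2\alpha}$ and $[u,x,x,x]=1$.
\end{proof}

\begin{lemma}\label{nonquad}
Let $W$ be a proper normal subgroup of $S$ such that no element of $S\setminus W$ is quadratic on $W/\Phi(W)$. Then $W=Q_J$, with $J$ as in Proposition \ref{basic}\textup{(iv)}.
\end{lemma}
\begin{proof}
Let $\alpha$ be any maximal root subject to $U_\alpha\not\le W$. Then $U_{>\alpha}\le W$, and $U_{2\beta+2\alpha}=U_{\beta+\alpha}'\le W'$ for all simple $\beta$. By Lemma \ref{root}, there is a simple root $\beta$ with
\begin{equation}\label{nq}
U_{\beta+2\alpha}\not\le W'.
\end{equation}
In particular, $\Sigma$ is not simply laced, and $\beta+2\alpha$ is not the sum of two roots whose root subgroups lie in $W$.

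In types $B_n$ and $BC_n$ we have $\alpha=e_k$ and $\beta+2\alpha=e_{k-1}+e_k$. The possible $\alpha$ form a chain, so $\alpha$ is unique. The decomposition $(e_{k-1}-e_k)+2e_k$ excludes type $BC_n$. In type $B_n$, the decomposition $(e_{k-1}-e_n)+(e_k+e_n)$ forces $k=n$. In type $C_n$ we have $\alpha=e_k-e_n$, and again $\alpha$ is unique.

In type $F_4$, the root $\alpha$ is one of $1121$, $0121$, $0111$, $0110$, $0011$, $0010$. The first four are excluded in turn by
\begin{gather*}
2342=1220+1122,\qquad 1242=1120+0122,\\
1222=1100+0122,\qquad 1220=1100+0120.
\end{gather*}

Thus $\alpha$ is unique and equals $\sum_{j\in J}\alpha_j$ with $J$ as claimed, and $Q_J\le W$. If $Q_J<W$, then $W$ meets $U_\alpha\cong Z(S/Q_J)$ non-trivially, and Proposition \ref{basic}(iv) contradicts \eqref{nq}.
\end{proof}

\section{Fusion Systems on $S$: Pushing Up}

Let $\fs$ be a saturated fusion system on $S$, and fix an $\fs$-class of essential subgroups. For an essential member $E$ of this class, let $H_E/\Inn(E)$ be a strongly $p$-embedded subgroup of $\Out_\fs(E)$ containing $\Out_S(E)$. Let $L\le\Aut_\fs(E)$ be minimal subject to $\Aut_S(E)\le L\not\le H_E$. Then
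\begin{equation}\label{min}
Y\nor L\ \text{ and }\ Y\cap\Aut_S(E)\not\le\Inn(E)\quad\Longrightarrow\quad O^p(L)\le Y.
\end{equation}
Indeed, the Frattini argument gives $L=Y(L\cap H_E)$, so $L=Y\Aut_S(E)$ by minimality.

Consider all triples $(E,L,W)$ with $E$ and $L$ as above and $W\le E$ an $L$-invariant subgroup such that $[W,O^p(L)]\ne1$. Choose one with $|N_S(W)|$ maximal and then with $|W|$ maximal. Set $N=N_S(E)$ and $T=N_S(W)$, so that $N\le T$. The aim of this section is to prove that $T=S$.

\begin{lemma}
$W$ is fully normalized and $\fs$-centric.
\end{lemma}
\begin{proof}
Some morphism $T\to S$ in $\fs$ takes $W$ to a fully normalized subgroup. Since $N\le T$, it takes our triple to another triple. Hence $W$ is fully normalized. By \eqref{min}, $C_N(W)\le E$. Thus $E$ is self-normalizing in the $p$-group $EC_S(W)$, and $C_S(W)\le E$. Now $WC_S(W)=WC_E(W)$ is invariant under $L$ and $T$, and so equals $W$.
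\end{proof}

In a model for $N_\fs(W)$, the centralizer of $E$ is $Z(E)$. From now on we write $L$ for its preimage in the normalizer of $E$ in this model. Set
\[M=\langle L,T\rangle,\qquad \bar M=M/W,\qquad K=O^p(\bar M),\]
and let $T_0$ be the preimage in $T$ of $\bar T\cap K$. Note that $N\in\Syl_p(N_M(E))$. Also, $N_M(E)/E$ has a strongly $p$-embedded subgroup which contains $N/E$ but not $L/E$.

\begin{lemma}\label{M}
The following hold.
\begin{enumerate}
\item If $Y\nor M$, then $O^p(M)\le Y$ or $Y\cap T\le W$. In particular, $W=O_p(M)$.
\item $K$ is a central product of quasisimple groups which are permuted transitively by $T$, and $Z(K)=O_{p'}(\bar M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Y\cap N\not\le E$, then $O^p(L)\le Y$ by \eqref{min}, and $M=YT$. Otherwise $E$ is self-normalizing in $E(Y\cap T)$. Then $Y\cap T=Y\cap E$ is normalized by $L$ and $T$, and lies in $W$ by the choice of $W$. This proves (i). It follows that $\bar M$ is faithful on $W/\Phi(W)$.

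Take $\alpha$ maximal with $U_\alpha\not\le W$, and $y\in U_\alpha\setminus W$. By Lemma \ref{root}, $y\in T$, and $\bar y$ is a cubic element of order $p$ in $Z(\bar T)$. Set $O=O_{p'}(\bar M)$. By Lemma \ref{HH} and (i), $O\le Z(K)$. Moreover, $K\ne O$, since otherwise $\bar y\in O_p(\bar M)$. By (i), $K/O$ is a minimal normal subgroup of $\bar M/O$. It is not a $p$-group, and (i) gives $K=K'$. Now (ii) follows.
\end{proof}

\begin{lemma}\label{rankone}
Suppose that some element of $T\setminus W$ is quadratic on an $\bar M$-module on which $K$ acts non-trivially. Then the following hold.
\begin{enumerate}
\item The components of $K$ are rank one groups, and every proper subgroup of $M$ containing $T$ normalizes $T_0$.
\item If $A\nor S$ has class at most $3$, then $A\cap T\le T_0$.
\item If $U_\alpha U_{>\alpha}\le T$, then $U_\alpha\le T_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of the action lies in $Z(K)$, so the components are of Lie type in characteristic $p$ by Theorem \ref{quad}. Put $E_0=\bar E\cap K$ and $P=N_K(E_0)$. Then $N_{O_p(P)}(\bar E)\le O_p(N_{\bar M}(\bar E))=\bar E$, whence $O_p(P)=E_0$. By the Borel--Tits theorem \cite[Section 3.1]{GLS}, $P$ is parabolic. Since unipotent radicals are weakly closed, $\bar T_0\le P$. Let $I$ be the type of $P$, and let $c_0$ be the chamber of the building of $K$ fixed by $\bar T_0$.

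Suppose that $\bar E$ has more than one orbit on $I$. Let $c\ne c_0$ be an $\bar E$-fixed chamber in the residue of $P$. The types of those panels of $c$ which contain a chamber nearer to $c_0$ form a non-empty $\bar E$-invariant subset of $I$. Choose an orbit $I'$ in this subset. The projection $c'$ of $c_0$ to the $I'$-residue of $c$ is fixed by $\bar E$, and is nearer to $c_0$ than $c$ is.

Let $U(c)$ be the Sylow $p$-subgroup of $K$ fixing $c$, and set $Y(c)=N_{U(c)\bar E}(\bar E)/\bar E$. The unipotent radical attached to the $I'$-residue is $\bar E$-invariant, lies in $U(c)\cap U(c')$, and properly contains $E_0$. Hence $Y(c)\cap Y(c')\ne1$. By induction on distance, every $Y(c)$ lies in our strongly $p$-embedded subgroup of $N_M(E)/E$. Taking $c=c_0g$ with $g\in O^p(\bar L)$, we find that this subgroup contains $L/E$, a contradiction.

Thus $I$ lies in a single $T$-orbit $I^*$. The standard parabolic subgroup of type $I^*$ is $T$-invariant and contains $O^p(\bar L)$, so it is $K$. Therefore $T$ is transitive on the nodes of $K$. No connected Dynkin diagram has a symmetry of order $p$, so the components have rank one. An overgroup of $\bar T$ which does not normalize $\bar T_0$ contains two Sylow $p$-subgroups of some component, and so contains $K$. This proves (i).

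Part (ii) follows from Lemma \ref{inner}. For (iii), we may assume by downward induction that $U_{>\alpha}\le T_0$. For $y\in U_\alpha$, Lemma \ref{root} gives $[T_0,y;3]\le T_0'$, and Lemma \ref{inner} applies.
\end{proof}

\begin{proposition}\label{block}
Suppose that $T<S$. Then the hypothesis of Lemma \ref{rankone} holds, and $K\cong\SL_2(\Lambda)$, where $\Lambda$ is a product of finite fields permuted transitively by $T$. There are normal subgroups $V,C$ of $M$ with
\[W=VC,\qquad [V,C]=1,\qquad V\cap C=V',\qquad [C,O^p(M)]=1,\]
such that $W/C\cong\Lambda^2$ is the natural module. If $Y\le W$ is $T$-invariant and $Y\not\le C$, then $[Y,V]=V'$.
\end{proposition}
\begin{proof}
Let $X$ be the largest subgroup of $W$ normalized by both $M$ and $N_S(T)$. Since $N_S(T)>T$, the choice of our triple gives $[X,O^p(L)]=1$. Hence $[X,O^p(M)]=1$. By Lemma \ref{M} and coprime action, $\widetilde M=M/X$ satisfies $C_{\widetilde M}(\widetilde W)\le\widetilde W=O_p(\widetilde M)$. By the choice of $X$, no non-trivial characteristic subgroup of $\widetilde T$ is normal in $\widetilde M$.

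Applying this to $\Omega_1(Z(\widetilde T))$ and $J(\widetilde T)$, we see that $K$ acts non-trivially on $\Omega_1(Z(\widetilde W))$ and that $J(\widetilde T)\not\le\widetilde W$. Thompson replacement \cite[Section 9.2]{KS} provides an element of $T\setminus W$ which is quadratic on $\Omega_1(Z(\widetilde W))$. So Lemma \ref{rankone} applies, and part (i) of that lemma gives $C(\widetilde M,\widetilde T)\ne\widetilde M$. The normal subgroup in Theorem \ref{CGT} is $O^p(\widetilde M)$ by Lemma \ref{M}(i). Hence $K\cong\SL_2(\Lambda)$, and $\Lambda^2$ is the only non-central $M$-chief factor in $W$.

Let $\tau\in M$ be an involution mapping to $-1\in K$, and set $V=[W,\tau]$ and $C=C_W(\tau)$. Then $V\nor M$ and $W=VC$. Since $\tau$ inverts $V/V'$, we have $V/V'\cong\Lambda^2$ and $V\cap C=V'$. As $[V,W]\le V'$, the group $C$ is normal in $WC_M(\tau)=M$. It contains only central chief factors, so it is centralized by $O^p(M)$, and hence by $V$.

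Finally, $[Y,V]\le V'$ is normalized by $T$ and $O^p(M)$. Thus $C_W(V/[Y,V])$ is normal in $M$ and properly contains $C$. It is therefore $W$, and $[Y,V]=V'$.
\end{proof}

Until Proposition \ref{push} we assume that $T<S$. Set $V_+=[V,T_0]V'$. We identify each of $T_0/W$, $W/V_+C$ and $V_+C/C\cong V_+/V'$ with $\Lambda$, in such a way that commutation of the first two into the third is multiplication. Write $\hat w$ for the image of $w\in W$ in $W/V_+C$, and fix $v_1\in V$ with $\hat v_1=1$. The last part of Proposition \ref{block} shows that
\begin{equation}\label{ZC}
V'\ne1\quad\Longrightarrow\quad Z\le C.
\end{equation}

If $G=\PSp_{2n}(q)$, set $R=Q_{\{1,\dots,n-1\}}$. This abelian group is the module $\mathcal H$ of Proposition \ref{basic}(v). The group $QR$ has class $3$, and $[QR,Q\cap R]=Z$.

\begin{lemma}\label{poly}
We have $Q\not\le W$. If $G=\PSp_{2n}(q)$, then $R\not\le W$ and $V\not\le R$.
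\end{lemma}
\begin{proof}
Suppose that $A\le W$, where $A$ is $Q$ or $R$. Then $[A,V]\le V'\le Z(W)$. If $A=Q$, this says that $V$ centralizes $Q/Z$. If $A=R$, it says that $V$ is quadratic on $R$. In either case $V\le A$.

Take $\beta$ maximal with $U_\beta\not\le T$. Choose $x\in U_\beta\setminus T$ and $w\in W$ with $w^x\notin W$. By Lemma \ref{rankone}(iii), $[S,x]\le T_0$. For $t\in\F_p$, let $a(t)\in\Lambda$ be the image of $w^{x^t}$ in $T_0/W$, and let $b(t)\in\Lambda$ be the image of $v_1^{x^t}\in A$ in $W/V_+C$.

By Lemma \ref{root}, $a$ is a polynomial of degree at most $2$. So is $b$, since $x$ is cubic on $A/A'$. We have $[w^{x^t},v_1^{x^t}]\in(V')^{x^t}\le A'\le C$, and so $a(t)b(t)=0$ for all $t\in\F_p$. As $p\ge5$, the polynomial $ab$ is zero. But $b(0)=1$, so $a=0$, contrary to the choice of $w$.

Finally, $C_T(V)\le W$ and $W$ normalizes $C_S(V)$, so $C_S(V)\le W$. Thus $V\le R$ would give $R\le W$.
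\end{proof}

Let $A\nor S$ have class at most $3$, and assume that $A\not\le W$ and $[A,V']\le C$. The Lazard correspondence \cite[Chapter 10]{Khu} makes $A$ into a Lie ring, and hence into a $\mathbb ZS$-module. Subgroups correspond to subrings and normal subgroups to ideals, and the two group structures agree on abelian sections. When working in this module we write $[a,w]=a^w-a$.

Set $A_0=A\cap W$ and $A_{i+1}=\{a\in A:[a,W]\subseteq A_i\}$. Then $A_1=A\cap T$. Indeed, if $a$ lies in either of these sets, then $A_0$ is normal in $\langle a,A_0\rangle$, and so $a+A_0=aA_0$. The \emph{depth} of a $T$-submodule $Y$ of $A$ is the least $i\ge0$ with $Y\le A_i$.

\begin{lemma}\label{layers}
For $i\ge1$ we have $|A_i/A_{i-1}|\le|\Lambda|$. If $Y$ has depth $i\ge1$, then
\[[Y,V]+A_0=A_{i-1},\qquad [Y,V;i]=V_+,\qquad [Y,V;i+1]=V'.\]
If $i\ge2$, then $[Y,V;i-1]$ covers $T_0/W$.
\end{lemma}
\begin{proof}
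Let $\pi_1:A_1\to T_0/W=\Lambda$ and $\pi_0:A\cap V_+C\to V_+C/C=\Lambda$ be the natural maps. We construct additive maps $\pi_i:A_i\to\Lambda$, for $i\ge1$, with kernel $A_{i-1}$ and with
\[\pi_{i-1}([a,v])=\pi_i(a)\hat v\qquad(a\in A_i,\ v\in V).\]
The map $\pi_1$ has these properties. Given $\pi_i$, define $\pi_{i+1}(a)=\pi_i([a,v_1])$. Since $[V,W]=V'$, the actions of $V$ and $W$ on $A/(A\cap C)$ commute. Hence, for $a\in A_{i+1}$, $v\in V$ and $w\in W$,
\[\pi_i([a,w])\hat v=\pi_{i-1}([a,w,v])=\pi_{i-1}([a,v,w]).\]
Taking $w=v_1$ gives the required identity. Taking $v=v_1$ shows that if $\pi_{i+1}(a)=0$, then $[a,W]\subseteq A_{i-1}$ and so $a\in A_i$. This completes the construction and proves the bound.

Let $\mathfrak a\ne0$ be the ideal of $\Lambda$ generated by $\pi_i(Y)$. Then $\pi_{i-j}([Y,V;j])=\mathfrak a$ for $1\le j\le i$. The case $j=i$ shows that $\mathfrak a$ is $T$-invariant, so $\mathfrak a=\Lambda$. In particular, $[Y,V;i]$ lies in $V_+$ and covers $V_+/V'$. By Proposition \ref{block} it contains $[Y,V;i+1]=V'$. All the assertions follow.
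\end{proof}

By \eqref{ZC} and Lemma \ref{poly}, we may take $A=Q$ once we know that $V'\le Q$. Now $Q\cap T\le T_0$ and $Q\cap T\not\le W$. So the group $[Q\cap T,V]$ is a $T$-invariant subgroup of $Q\cap W$ which is not contained in $C$, and Proposition \ref{block} gives $V'\le Q$. In the symplectic case the same argument gives $V'\le R$, so we may also take $A=QR$.

\begin{lemma}\label{chain}
We have $V\not\le Q$. Set $\fm=Q/Z$ and $\fm_a=[\fm,V;a]$. For every $T$-submodule $Y$ of $\fm$ there is $a\ge1$ with $[Y,V]=\fm_a$.
\end{lemma}
\begin{proof}
Take $A=Q$, and let $d$ be its depth. If $V\le Q$, then $[Q,V]=Z$. Lemma \ref{layers} then gives $d=1$, $V_+=Z$, $V'=1$ and $|Q/A_0|\le|\Lambda|=q$. But $A_0'\le Z\cap C=1$, which is impossible as $\dim_{\F_q}\fm\ge4$. Hence $V\not\le Q$.

We write a dot for images in $\fm$. Let $e\ge1$ be maximal with $\fm_e\ne0$, and put $\fz_a=\{x\in\fm:[x,V;a]=0\}=\fm_a^\perp$. We claim that
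\begin{equation}\label{bottom}
\dot A_0\le\dot V_++\fz_1.
\end{equation}
This is clear if $V'=1$. Otherwise $[A_0,A_1]\le Z\le C$. Since $\pi_1(A_1)$ generates $\Lambda$ as an ideal, $A_0\le V_+C$, and the claim follows.

Thus $\dot A_{d-1}\le\fm_1+\fz_1\le\fz_e$. Suppose that $e\ge2$. If $\fz_e$ had depth $d$, then Lemma \ref{layers} would give $[\fz_e,V;2]=\fm_2$, and so $\fm_e=0$. Hence $\fz_e\le\dot A_{d-1}$. So $\fz_e=\fm_1+\fz_1$, and this is also true when $e=1$. Taking perpendicular spaces, we obtain
\begin{equation}\label{dual}
\fm_1\cap\fz_1=\fm_e,\qquad|\fm_e|=|\fm/\fz_e|\le|\Lambda|.
\end{equation}

By Lemma \ref{layers}, $[\dot A_i,V]=\fm_{d-i+1}$ for $0\le i\le d$. Let $Y$ have depth $i$. If $i\le1$, then $[Y,V]$ is $0$, $\dot V'$ or $\dot V_+$, as required. Suppose that $i\ge2$. By Lemma \ref{layers} and \eqref{bottom}, $[\dot A_i,V]\le[Y,V]+\fz_1$. By \eqref{dual}, $[\dot A_i,V]\le[Y,V]+\fm_e$.

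It remains to show that $\fm_e\le[Y,V]$. If $\dot V_+\ne0$, then $\fm_e\le\fm_d=\dot V_+\le[Y,V]$. If $\dot V_+=0$, then $[Y,V;i-1]$ lies in $\fm_1\cap\fz_1$ and has order at least $|\Lambda|$. By \eqref{dual} it equals $\fm_e$.
\end{proof}

\begin{lemma}\label{classical}
$G$ is not linear, unitary or symplectic.
\end{lemma}
\begin{proof}
If $G$ is linear, $\fm$ is the direct sum of two faithful $S/Q$-modules. This contradicts Lemma \ref{chain}.

Suppose that $G$ is unitary, and keep the notation of the last proof. Choose $x\in\fm\setminus\fz_e$ such that $Y=\F_px+\fz_e$ is $T$-invariant. As $[Y,V;e]\ne0$, Lemma \ref{chain} gives $[Y,V]=\fm_1$. Thus $[x,V;e]=\fm_e=\fz_e^\perp$ is an $\F_{q^2}$-subspace which is not perpendicular to $x$ under the Hermitian form. Hence the values $(y,x)$, for $y\in[x,V;e]$, fill $\F_{q^2}$. However, a product of $e$ operators $v-1$ with $v\in V$ is $(-1)^e$ times its own adjoint. So all these values satisfy $c^q=(-1)^ec$, a contradiction.

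Suppose that $G=\PSp_{2n}(q)$, and take $A=QR$. If the depth of $R$ is at most that of $Q$, then $[R,V,V]\le Q$ by Lemma \ref{layers}. Now $R/(Q\cap R)$ is the module of symmetric matrices of size $n-1$ for $S/QR$, so $V\le QR$. If the depth of $R$ is greater than that of $Q$, then $[Q,V]\le R$. Since $S/QR$ is faithful on $Q/(Q\cap R)$, again $V\le QR$.

By Lemma \ref{poly} there is $v\in V\setminus R$. Any such $v$ is a transvection on $\cN$, and $[R,v]=Q\cap R$ has order $q^n$. Hence $[R,V]=Q\cap R$ and $[R,V,V]=Z$, so $R$ has depth $1$ or $2$.

If the depth is $2$, then $V_+=Z$, $V'=1$ and $|\Lambda|=q$. This gives $q^n\le|R:C_R(V)|\le q^2$, which is false. If the depth is $1$, then $V_+=Q\cap R$, $V'=Z$ and $|\Lambda|=q^{n-1}$. Also $V\cap R\le C_V(R)\le V_+$, so $VR=QR$. Thus $[R\cap W,Q]\le Z$ and $R\cap W\le Q$. This gives $q^{n(n-1)/2}\le|R:R\cap W|\le q^{n-1}$, which is also false.
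\end{proof}

\begin{proposition}\label{push}
$W\nor S$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{classical}, $\Sigma$ has type $B_n$, $D_n$ with $n\ge4$, $F_4$ or $E_n$. The roots occurring in $\fm$ form the set $\Psi=\{\mu:\langle\mu,\theta^\vee\rangle=1\}$. Those occurring in $S/Q$ are the positive roots of $\Sigma_0=\Sigma\cap\theta^\perp$. Let $j$ be the least height of a root occurring in an element of $VQ/Q$, and let $\Xi$ be the set of roots of height $j$ which so occur.

Let $f$ be a small generic linear perturbation of the height function. We may prescribe the order of the values $f(\alpha_i)$ arbitrarily. Let $\gamma\in\Xi$ minimize $f$, and set $\Psi_\gamma=\{\mu\in\Psi:\mu+\gamma\in\Psi\}$. We claim that
\begin{equation}\label{gap}
|f(\mu)-f(\mu')|\ge f(\gamma)\quad\text{for distinct }\mu,\mu'\in\Psi_\gamma.
\end{equation}
Let $Y(s)$ be the sum of the root spaces $U_\nu$ of $\fm$ with $f(\nu)\ge s$. This is an $S$-submodule, and $[Y(s),V]\le Y(s+f(\gamma))$. For $\mu\in\Psi_\gamma$, the space $[Y(f(\mu)),V]$ has non-zero $(\mu+\gamma)$-component. So if $f(\mu)<f(\mu')$, then $[Y(f(\mu')),V]<[Y(f(\mu)),V]$. Lemma \ref{chain} now gives
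\[[Y(f(\mu')),V]\le[Y(f(\mu)),V,V]\le Y(f(\mu)+2f(\gamma)).\]
The left side has non-zero $(\mu'+\gamma)$-component, and \eqref{gap} follows. In each type we choose $f$ so that \eqref{gap} fails.

\emph{Types $B_n$ and $D_n$.} If $\alpha_1\notin\Xi$, make $f(\alpha_1)$ smallest. Then $\Psi_\gamma$ contains two roots differing by $\alpha_1$, against \eqref{gap}. Suppose that $\alpha_1\in\Xi$. In type $D_n$, take $\gamma=\alpha_1$ and the roots $e_2\pm e_n$, which have equal height. In type $B_n$ with $\alpha_n\in\Xi$, take $\gamma=\alpha_n$ and the roots $e_2$ and $e_1-e_n$, which have equal height. In type $B_n$ with $\alpha_n\notin\Xi$, arrange that $\gamma=\alpha_1$ and $f(\alpha_n)<f(\alpha_1)$, and take $e_2$ and $e_2+e_n$.

\emph{Exceptional types.} Let $c$ be the Coxeter number. The roots in $\Psi_\gamma$ have heights between $1$ and $c-2-j$, and by \eqref{gap} these heights are at least $j$ apart. Thus $j|\Psi_\gamma|\le c-3$. For $F_4,E_6,E_7,E_8$ we have $|\Psi_\gamma|\ge5,6,8,12$ and $c-3=9,9,15,27$ respectively. Hence $j=1$, or $j=2$ in type $E_8$.

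In type $F_4$, make $f(\alpha_4)$ smallest. According as $\gamma$ is $\alpha_2$, $\alpha_3$ or $\alpha_4$, the pair $\{1120,1121\}$, $\{1110,1111\}$ or $\{1121,1220\}$ violates \eqref{gap}.

In types $E_6,E_7,E_8$, the set $\Psi$ consists of the weights of the exterior cube for $\Sigma_0=A_5$, of a half-spin module for $\Sigma_0=D_6$, and of the $56$-dimensional module for $\Sigma_0=E_7$, respectively. Call orthogonal roots $\gamma,\delta\in\Sigma_0$ \emph{linked} if $\delta$ is a difference of two elements of $\Psi_\gamma$. From these descriptions, all orthogonal pairs are linked, except for pairs of the form $\pm e_a\pm e_b$ with the same $a,b$ in $D_6$.

A root of height $2$ in $E_7$ is orthogonal to some simple root of $E_7$. Hence $j=1$. If $\gamma\in\Xi$ were linked to a simple root $\delta\notin\Xi$, we could make $f(\delta)$ smallest and $f(\gamma)$ next smallest, against \eqref{gap}. The linking graph on the simple roots of $\Sigma_0$ is connected, so $\Xi$ contains all of them.

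Finally, in the three types take
\[\mu=011110,\qquad 1112110,\qquad 11232211,\]
and take $(\gamma,\delta,\delta')$ to be $(\alpha_1,\alpha_4,\alpha_6)$, $(\alpha_3,\alpha_5,\alpha_7)$ and $(\alpha_2,\alpha_5,\alpha_7)$ respectively. These three simple roots are pairwise orthogonal, and each has inner product $-1$ with $\mu\in\Psi$. So $\mu+\delta$ and $\mu+\delta'$ are elements of $\Psi_\gamma$ of equal height. This contradicts \eqref{gap}.
\end{proof}

\section{Fusion Systems on $S$: Essential Subgroups}

We keep the triple $(E,L,W)$ and the group $M$, and now have $T=S$.

\begin{proposition}\label{normal}
Every essential subgroup $E$ of $\fs$ is normal in $S$, so that we may take $W=E$ and $M=L$. Moreover, one of the following holds:
\begin{enumerate}
\item $M/E\cong\SL_2(p^m)$ or $\SU_3(p^m)$, and its composition factors on $E/\Phi(E)$ are natural or trivial; or
\item $E=Q_J$, with $J$ as in Proposition \ref{basic}\textup{(iv)}.
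\end{enumerate}
\end{proposition}
\begin{proof}
Essential subgroups are fully normalized. So if the member $E$ of our triple is normal in $S$, then every essential subgroup in its class is normal, and any of them may be used in the triple. It is therefore enough to treat the chosen $E$.

Suppose that an element of $S\setminus W$ is quadratic on $\cR=W/\Phi(W)$. By Lemma \ref{rankone}, $S=T_0$, so $\bar M=K$ is a rank one group. Since $\bar L$ does not normalize $\bar S$, we have $\bar E=1$, and (i) follows from Theorem \ref{quad}. By Lemma \ref{nonquad}, this proves the proposition in type $A_n$.

Otherwise $W=Q_J$, as in Lemma \ref{nonquad}. Suppose, for a contradiction, that $\bar E\ne1$. By the choice of $W$, the group $\bar E$ is not normal in $\bar S$. Hence $k=|J|+1\ge3$, and Proposition \ref{basic}(v) applies.

Assume first that $O^p(\bar L)$ does not centralize $\bar E$. By \eqref{min}, $C_{\bar S}(\bar E)\le\bar E$ and $O_p(\Out_{\bar M}(\bar E))=1$. Thus $\Out_{\bar M}(\bar E)$ is a quotient of $N_M(E)/E$ by a $p'$-group, and it has a strongly $p$-embedded subgroup. So $\bar E$ is essential in $\fs_{\bar S}(\bar M)$. If $k\ge4$, the case of type $A_{k-1}$ gives $\bar E\nor\bar S$. If $k=3$, this holds because $\bar S'=Z(\bar S)\le\bar E$. Both are contradictions.

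Therefore $O^p(\bar L)$ centralizes $\bar E$, and $\bar E\cap Z(\bar S)\le O_p(\bar M)=1$. Let $b_1,\dots,b_k$ be the standard basis of $\cN$, and let $z=1+b_1b_k^*\in Z(\bar S)$. The operator $(z-1)^2$ sends $\omega\in\mathcal H$ to $2\omega_{kk}b_1b_1^*$, and it vanishes on the other summands of $\cR$. So its kernel contains $[\cR,S]$ and its image lies in $C_\cR(S)$.

We claim that $z$ is quadratic on every $\bar L$-composition factor of $\cR$. Any exception must occur in
\[\mathcal Y=C_\cR(\bar E)\big/\bigl(C_\cR(\bar E)\cap[\cR,\bar E]\bigr).\]
In that event $\bar E$ fixes some $\omega_0\in\mathcal H$ with non-zero $(k,k)$-entry, and hence fixes the vector $\omega_0b_k$. Choose $0\ne u\in[\cN,\bar E]\cap C_\cN(\bar E)$ and set $y=1+ub_k^*\in C_{\bar S}(\bar E)$. Since $y$ moves $\omega_0b_k$, we have $y\in\bar N\setminus\bar E$. For $\omega\in C_{\mathcal H}(\bar E)$,
\[y\omega y^*-\omega=uv^*+vu^*,\qquad\text{where } v=\omega b_k+\tfrac12\omega_{kk}u\in C_\cN(\bar E).\]
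This lies in $[\cR,\bar E]$, because $u\in[\cN,\bar E]$. Also, $y$ fixes every $\bar E$-fixed functional on $\cN$. Thus $y$ centralizes $\mathcal Y$. By \eqref{min}, so does $O^p(\bar L)$. All composition factors of $\mathcal Y$ are then trivial, and the claim holds.

The group $\bar L/\bar E$ is faithful on the direct sum of the composition factors of $\cR$. By Theorem \ref{quad}, the image of $z$ lies in a subgroup $\SL_2(p)$ of the image of $\langle z^{\bar L}\rangle$. Since $\langle z^{\bar L}\rangle$ centralizes $\bar E$ and $\SL_2(p)$ has trivial Schur multiplier, this subgroup lifts to some $X\cong\SL_2(p)$ in $C_{\bar L}(\bar E)$. Write $z=z_1a$ with $1\ne z_1\in X$ and $a\in\bar E$.

Choose $h\in X$ which normalizes but does not centralize $\langle z_1\rangle$. Both $z^h$ and $z^{h^{-1}}$ lie in $\bar S$. Hence, on $\cR$,
\[(z-1)^2(z^h-1)=0=(z^h-1)^2(z-1).\]
As $z$ and $z^h$ commute and are cubic, the generator $z^hz^{-1}$ of $\langle z_1\rangle$ is cubic. By Lemma \ref{sl2}, $\cR$ is a semisimple $X$-module. The claim now shows that $z_1\in\bar S$ is quadratic on $\cR$, a contradiction.
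\end{proof}

\begin{proposition}\label{essential}
If $\fs$ is adjusted, then its essential subgroups are among $Q_1,\dots,Q_n$.
\end{proposition}
\begin{proof}
Let $E$ and $M$ be as in Proposition \ref{normal}. Choose a complement $H$ to $S$ in $N_M(S)$ which acts on $S$ by elements of $\Delta$. In case (ii) of that proposition, $\Delta$ fixes every node. If $|J|\ge2$, then $H$ is reducible on $S/ES'$, against Theorem \ref{cfsg}. So we may assume case (i).

Then $H$ is a Cartan subgroup of $M/E$, and it is irreducible on $S/ES'$. Let $\lambda$ generate $\F_p^\times$, and let $h\in H$ correspond to $\mathrm{diag}(\lambda,\lambda^{-1})$ or $\mathrm{diag}(\lambda,1,\lambda^{-1})$. We arrange that $h$ acts on $Z(S/E)$ as $\lambda^2$. In the case of $\SU_3(p^m)$, it acts on $S/ES'$ as $\lambda$. If $\cV$ is a module whose composition factors are natural or trivial, then
\begin{equation}\label{eig}
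\begin{gathered}
\text{the eigenvalues of $h$ on $\cV/[\cV,S]$ lie in $\{1,\lambda^{-1}\}$, and}\\
\text{the eigenvalues of $h$ on $C_\cV(S)$ lie in $\{1,\lambda\}$.}
\end{gathered}
\end{equation}
In particular, the eigenvalues on $ES'/S'$ lie in $\{1,\lambda^{-1}\}$. Since $\lambda$ has even order at least $4$, this set contains neither $\lambda$ nor $\lambda^2$. So $S/ES'$ occurs exactly once as an $H$-composition factor of $S/S'=\bigoplus_jU_j/U_j'$. It follows that $J=\{j:U_j\not\le ES'\}$ is a single $H$-orbit of nodes.

Suppose that $M/E\cong\SU_3(p^m)$. Then $Q_JE/E\le Z(S/E)$, so $Q_JE/E$ is a quotient of $Q_J/[Q_J,S]\cong\bigoplus_{j\notin J}U_j/U_j'$. Comparing eigenvalues, we get $Q_J\le E$. Hence $S/Q_J$ is non-abelian. So either $J$ is the middle pair of nodes in type $A_n$ with $n$ even, or $J=\{n\}$ in type $BC_n$.

In type $A_n$, root elements lie in abelian normal subgroups of $S$, and so are quadratic on $E/\Phi(E)$. By Theorem \ref{quad}(ii) they map into $Z(S/E)$, which is absurd. In type $BC_n$, suppose that $Q_n<E$. Then $E$ contains some $1\ne z\in U_n'$. As $[Q_n,z]Q_n'=[Q_n,U_n']Q_n'$, the group $U_n'$ centralizes $E/\Phi(E)$ and so lies in $E$. This is impossible, since $S/E$ is non-abelian. Thus $E=Q_n$.

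Suppose from now on that $M/E\cong\SL_2(p^m)$, so that $Q_JS'\le E$. Write the automorphism induced by $h$ as $t\sigma$, with $t$ diagonal and $\sigma$ a product of a field and a graph automorphism. Consider the sum of the $U_j/U_j'$ over a $\sigma$-orbit of nodes. If $\sigma$ has order $s$ on this sum, then the set of eigenvalues of $h$ on it is closed under multiplication by $s$-th roots of unity. As $\lambda\ne-1$, it follows that $\sigma$ centralizes $U_j/U_j'$ for each $j\notin J$.

If $\sigma=1$, then $h$ is a scalar on each $U_j/U_j'$, and $E=Q_JS'$. The $H$-orbits on the non-identity elements of $S/E$ have length $(|S/E|-1)/2$. So $|J|>1$ would give $|J|(q-1)\ge(q^{|J|}-1)/2$, which is false for $q\ge5$. Thus either $E$ is some $Q_i$, or
\begin{itemize}
\item[(a)] $\Sigma$ has type $BC_n$, $J=\{n\}$ and $E=Q_nU_n'$.
\end{itemize}
If $\sigma\ne1$, then $\sigma$ is not a triality, since $\lambda^3\ne1$. Inspection of the diagrams leaves one possibility:
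\begin{itemize}
\item[(b)] $G\cong\mathrm P\Omega^\pm_{2l}(q)$ with $l\ge3$, the set $J$ corresponds to the two spin nodes of $D_l$, and $\sigma$ has order $2$.
\end{itemize}

In both cases a unique simple root $\beta$ is adjacent to $J$. The simple root subgroups outside $J$, other than $U_\beta$, are centralized by $S$ modulo $\Phi(E)$. By \eqref{eig}, $h$ centralizes them.

In case (b), $h$ acts on the orthogonal $\F_q$-plane $\prod_{j\in J}U_j$ with eigenvalues $\pm\lambda^2$, and it interchanges the two singular lines over $\F_{q^2}$. So $E$ meets this plane in a non-singular line $U^*$. As $[U^*,S]\le\Phi(E)$, the element $h$ centralizes $U^*$ too. In both cases the involution in $\langle h\rangle$ must act non-trivially on $S/S'$, so $h$ acts on $U_\beta$ as $\lambda^{-1}$.

We now compute the action of $h$ on $Z$. In case (a), $\theta=2\sum_j\alpha_j$, and $h$ acts as $\lambda^2$. In case (b), $Z$ is generated by iterated commutators which involve $U^*$ twice and $U_\beta$ once if $l=3$, or twice if $l\ge4$. All other entries are centralized by $h$. So $h$ acts as $\lambda^{-1}$ or $\lambda^{-2}$.

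However, $Z(E)=Z$ unless $l=3$, and for $l=3$ root elements are quadratic on $Z(E)$. In every case \eqref{eig} applies to $Z(E)$, and $h$ must act on $Z$ as $1$ or $\lambda$. This contradiction eliminates (a) and (b).
\end{proof}

\section{Fusion Systems on $S$: Automizers and Uniqueness}

Let $\fs$ be adjusted, with $\Aut_\fs(S)=\Inn(S)D$, and suppose that $Q_i$ is essential. We now write
\[K=O^{p'}(\Out_\fs(Q_i)),\qquad K_0=O^{p'}(\Out_G(Q_i)),\]
and identify $U_i$ with their common Sylow $p$-subgroup $\Out_S(Q_i)$. Let $\fq=\bigoplus_k\fq_k$ be the graded Lie ring of the lower central series of $Q_i$.

Let $\alpha\in\{\alpha_i,2\alpha_i\}$ satisfy $U_\alpha=Z(U_i)$. The \emph{weight} of a root $\mu$ is $\langle\mu,\alpha^\vee\rangle$, and it lies between $-2$ and $2$. Call $i$ \emph{critical} if some simple root $\beta$ has weight $-2$. This happens only for $i=n$ in type $B_n$, for $i=n-1$ in type $C_n$, and for $i=3$ in type $F_4$.

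\begin{lemma}\label{K}
$K$ is a rank one group.
\end{lemma}
\begin{proof}
By Lemmas \ref{root} and \ref{HH}, $O_{p'}(K)\le Z(K)$. Set $k=1$ if $i$ is not critical. If $i$ is critical, set $k=2$ in type $C_n$ and $k=4$ in type $F_4$. Then $U_i$ is faithful on $\fq_k$ and $U_\alpha$ is quadratic on it. Theorem \ref{quad} and Lemma \ref{inner}, applied to $K/C_K(\fq_k)$, give the result.

It remains to treat $i=n$ in type $B_n$. Here $\fq_1=U_1\oplus\dots\oplus U_{n-2}\oplus\cV$, where $\cV$ is an orthogonal $\F_q$-space of Witt index $1$ and dimension $3$ or $4$. The group $U_n$ acts on $\cV$ as a Sylow $p$-subgroup of $\Omega(\cV)\cong\PSL_2(|U_n|)$. For $v,v'\in\cV$, we have $[\fq_1,v,v']=0$ if and only if $v\perp v'$.

Let $\mathcal Y$ be the centralizer in $\fq_1$ of $\bigoplus_{k\ge n}\fq_k$. The roots of level at least $n$ are the $e_a+e_b$ with $a+b\le n$. So $\mathcal Y=\cV$ if $n\ge5$, and $\mathcal Y=U_1\oplus\cV$ otherwise. By the commutator formulas, the set $\{y\in\mathcal Y:[\fq_1,y,y]=0\}$ is the union of $U_1\cap\mathcal Y$ and the singular $1$-spaces of $\cV$. Among the maximal subgroups contained in this set, the singular $1$-spaces are precisely those which lie in the span of the others.

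Hence $K$ preserves $\cV$ and perpendicularity on $\cV$. It therefore permutes the $\F_q$-subspaces of $\cV$, acts semilinearly, and normalizes $\Omega(\cV)$. Since $K=\langle U_n^K\rangle$, it maps into $\Omega(\cV)$, and the kernel is a central $p'$-group. The image has more than one Sylow $p$-subgroup, so it is $\Omega(\cV)$.
\end{proof}

\begin{lemma}\label{der}
Let $0\ne\phi:\fq_1\to\fq_k$ raise weights by $4$, and suppose that $\phi$ extends to a derivation of $\fq$. Then $\Sigma$ has type $B_3$, $i=3$ and $k=2$. Moreover, there is $\varepsilon\in C_{\Aut(S)}(S/S')$ which centralizes $U_3$ and $\fq_1$, and which induces $\phi$ by $u\mapsto[u,\varepsilon]$. It commutes with every diagonal automorphism fixing $\phi$.
\end{lemma}
\begin{proof}
The node $i$ is critical, and $\phi$ vanishes on every root space of $\fq_1$ other than $U_\beta$. The roots of weight $2$ in $Q_i$ are $2e_{n-1}$ in type $C_n$; the roots $0120$, $1120$, $1242$ in type $F_4$; and the roots $e_l+e_n$ with $l<n$ in type $B_n$. In each type these have distinct levels, so $\phi(U_\beta)\le U_\gamma$ for one of them, say $\gamma$.

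If $\alpha_j$ is orthogonal to $\beta$, then $[U_\beta,U_j]=0$, and so $\gamma+\alpha_j$ is not a root. This excludes $2e_{n-1}$, $0120$ and $1120$, and also $e_{n-2}+e_n$ when $n\ge4$.

In types $F_4$ and $B_n$, let $\beta'$ be the long simple root adjacent to $\beta$. Take $u\in U_\beta$ with $\phi(u)\ne0$, and $0\ne u'\in U_{\beta'}$. The relation $[u,[u,u']]=0$ gives
\[[\phi(u),[u,u']]+[u,[\phi(u),u']]=0.\]
If $\gamma$ is $1242$, or $e_l+e_n$ with $l\le n-3$, then the first term is non-zero and the second is zero. If $\gamma=e_{n-1}+e_n$, the two terms are equal and non-zero. So these cases do not occur.

This leaves type $B_3$ and $\gamma=e_1+e_3=\theta-\beta$. The relation $[U_\beta,U_\beta]=0$ shows that $\phi:U_\beta\to U_\gamma$ is $\F_q$-linear. Extend it by zero to the other root spaces of $Q/Z$. Then $1+\phi$ is a symplectic transvection commuting with $S$. Let $\varepsilon$ act on the Lie ring $Q=Q/Z\oplus Z$ as $(1+\phi)\oplus1$, and trivially on the complement $U_1U_3$ to $Q$ in $S$. This automorphism has the stated properties.
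\end{proof}

\begin{proposition}\label{rigid}
Either $K=K_0$, or $\Sigma$ has type $B_3$, $i=3$ and $K$ is conjugate to $K_0$ under $C_{\Aut(S)}(S/S')$.
\end{proposition}
\begin{proof}
Let $B=\langle x,h\rangle\le\SL_2(p)$ be as in Lemma \ref{sl2}, with $h$ diagonal and acting on weight $a$ as $\lambda^a$. By saturation, $N_K(U_i)$ has a complement to $U_i$ which is induced by elements of $D$. By Lemma \ref{K}, there are homomorphisms $\rho:\SL_2(p)\to K$ and $\rho_0:\SL_2(p)\to K_0$ such that $1\ne\rho(x)=\rho_0(x)\in U_\alpha$, the element $\rho(h)$ is induced by $D$, and $\rho_0(h)$ is induced by $\alpha^\vee(\lambda)$. The groups $K$ and $K_0$ are generated by $U_i$ and the respective images. So it suffices to compare $\rho$ with $\rho_0$.

We first show that $\rho(h)=\rho_0(h)$. These elements act as the same scalar on $U_i/U_i'$. Let $\xi=\rho(x)-1$ on $\fq_1$. By Lemma \ref{sl2}(i), both act as $\lambda^{-a}$ on
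\[\ker\xi^{a+1}\big/\bigl(\ker\xi^a+(\ker\xi^{a+1}\cap\operatorname{im}\xi)\bigr)\qquad(a=0,1,2).\]
The sum of those $U_j/U_j'$ for which $\alpha_j$ has weight $-a$ is invariant under both elements, and embeds in this quotient. As $\Delta$ is faithful on $S/S'$, we conclude that $\rho|_B=\rho_0|_B$.

Next consider the two representations on $\fq_1$. By Lemma \ref{sl2}(i) they are isomorphic. By Lemma \ref{sl2}(ii) they are conjugate by $1+\phi$, where $\phi$ is $B$-fixed and raises weights by $4$.

If $g$ is a cubic automorphism of $\fq$, then $\log g$ is a derivation. Indeed, $[a,b]g^t=[ag^t,bg^t]$ is a polynomial identity in $t$ of degree at most $4<p$, and we may compare linear terms. Let $y$ be the transpose of $x$, and put $\eta=\log\rho_0(y)$. The derivation $\log\rho(y)-\eta$ restricts to $\pm[\eta,\phi]$ on $\fq_1$. Its bracket with $\log\rho(x)$ restricts to $\pm4\phi$. By Lemma \ref{der}, $\phi=0$. So $\rho$ and $\rho_0$ agree on $\fq_1$, and hence on $\fq$.

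For $k\ge2$, let $\mathcal A_k$ be the image in $\Out(Q_i)$ of the group of automorphisms which are trivial on $Q_i/\gamma_k(Q_i)$. Then $\mathcal A_k/\mathcal A_{k+1}$ is a quotient of a submodule $\mathcal D_k$ of $\Hom(\fq_1,\fq_k)$, and the elements of $\mathcal D_k$ extend to derivations of $\fq$. We have shown that $\rho$ and $\rho_0$ agree modulo $\mathcal A_2$.

Suppose that they agree modulo $\mathcal A_k$. Their difference is a cocycle with values in $\mathcal A_k/\mathcal A_{k+1}$, and it vanishes on $B$. Since $B$ has index prime to $p$, it is the coboundary of a $B$-fixed element. By Lemma \ref{sl2}(ii), we may take this element to be represented by some $\phi\in\mathcal D_k$ which is $B$-fixed and raises weights by $4$.

If $\phi=0$, then $\rho$ and $\rho_0$ agree modulo $\mathcal A_{k+1}$. Otherwise we are in the exceptional case of Lemma \ref{der}. Then $\varepsilon$ centralizes $\rho(B)$, and after conjugating $\rho$ by $\varepsilon^{\pm1}$ we again have agreement modulo $\mathcal A_{k+1}$. The result follows by induction on $k$.
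\end{proof}

We can now assemble the fusion system.

\begin{theorem}\label{final}
Every saturated fusion system $\fs$ on $S$ is isomorphic to $\fs_S(O^{p'}(P_J)D)$, for some $p'$-group $D\le\Delta$ and some $D$-invariant set $J$ of nodes. If $O_p(\fs)=1$, then $P_J=G$.
\end{theorem}
\begin{proof}
We may assume that $\fs$ is adjusted, with $\Aut_\fs(S)=\Inn(S)D$. Suppose that the second alternative of Proposition \ref{rigid} occurs, and set $O=C_{\Aut(S)}(S/S')$. The group $D$ normalizes both $K$ and $K_0$. So the elements of $O$ which conjugate $K$ to $K_0$ form a $D$-invariant coset of $N_O(K_0)$. By coprime action, one of them centralizes $D$. Conjugating $\fs$ by this element, we obtain an adjusted system with $K=K_0$.

By Propositions \ref{essential} and \ref{rigid}, we may therefore assume that the essential subgroups are the $Q_i$ with $i$ in a $D$-invariant set $J$, and that
\[O^{p'}(\Aut_\fs(Q_i))=\Aut_{O^{p'}(P_i)}(Q_i)\qquad(i\in J).\]
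By the Alperin--Goldschmidt theorem, the Frattini argument and the extension axiom, these groups and $\Aut_\fs(S)$ generate $\fs$. Set $X=O^{p'}(P_J)D$. Then $S\in\Syl_p(X)$ and $\fs\subseteq\fs_S(X)$.

The system $\fs_S(X)$ is also adjusted, and its essential subgroups are the $Q_i$ with $i\in J$. So it is generated by the displayed groups and $\Aut_X(S)$. Now $N_X(S)$ is generated by $S$, $D$ and the groups $N_{O^{p'}(P_i)}(S)$ with $i\in J$. Let $g$ lie in one of the latter. Then $c_g|_{Q_i}$ extends to an element of $\Aut_\fs(S)$. Since $Q_i$ is centric in $\fs_S(X)$, this extension differs from $c_g$ by an inner automorphism of $S$. Hence $\Aut_X(S)=\Aut_\fs(S)$ and $\fs=\fs_S(X)$.

Finally, $Q_J\nor X$, so $O_p(\fs)=1$ forces $P_J=G$.
\end{proof}

\end{document}
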